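\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\sq}{\mathsf q}
\newcommand{\sz}{\mathsf z}
\newcommand{\sT}{\mathsf T}
\newcommand{\cs}{\mathsf c}

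\title{\bfseries A Short Proof of the Stability of Planar Viscous Contact Waves for the Three-Dimensional Full Compressible Navier--Stokes Equations in the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Li and Liu concerns planar solutions of the full compressible Navier--Stokes equations that carry a weak viscous contact wave and a large integrable one-dimensional perturbation. It states that they are stable in $\R^3$ under $H^2$ perturbations of small energy, with algebraic decay in the uniform norm. A much shorter proof is given, with the same hypotheses and conclusions and from a subset of the same one-dimensional estimates. The large acoustic diffusion waves are handled by one linear estimate, in which a positive solution of the linearized Burgers equation serves as a weight. The remaining terms are absorbed in a single differential inequality, and decay follows by interpolation.
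\end{abstract}

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous heat-conducting ideal gas in $\R^3$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla p=\cL u,\\
c_v\rho(\theta_t+u\cdot\nabla\theta)+p\Div u=\kappa\Delta\theta+\Psi(\nabla u).
\end{cases}
\end{equation}
Here $p=R\rho\theta$, $c_v=R/(\gamma-1)$, $c_p=\gamma c_v$, and
\[
\cL=\mu\Delta+(\mu+\lambda)\nabla\Div,\qquad
\Psi(\nabla u)=\tfrac\mu2|\nabla u+\nabla u^\top|^2+\lambda(\Div u)^2,
\]
with constants $R,\mu,\kappa>0$, $\gamma>1$ and $2\mu+3\lambda\ge0$. For strong solutions, \eqref{NS} is equivalent to the conservative system. We impose
\begin{equation}\label{far}
(\rho,u,\theta)\to(\rho_\pm,u_*e_1,\theta_\pm)\quad\text{as }x_1\to\pm\infty,\text{ uniformly in }x'=(x_2,x_3),
\end{equation}
where $R\rho_-\theta_-=R\rho_+\theta_+=p_*$ and $\delta=|\theta_+-\theta_-|>0$. The fixed data are $(R,\gamma,\mu,\lambda,\kappa,\rho_-,\theta_-)$.

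Huang, Matsumura and Xin \cite{HMX} proved the stability of viscous contact waves on the line. Duan, Huang, Li and Xu \cite{DHLX} treated planar waves on $\R\times\mathbb T^2$. We know of two results in the whole space. Huang, Li, Wu and Xu \cite{HLWX} perturb the planar solution that starts from a contact profile itself, and obtain the rate $(1+t)^{-1/4+C\sqrt\delta}$ for small $H^4$ data. Li and Liu \cite{LL3} allow a large planar perturbation, and $H^2$ data of small energy. Their background contains two acoustic diffusion waves of arbitrary mass. These waves are absent in \cite{HLWX}, and they account for much of the length of \cite{LL3}. We give a short proof of the theorem of \cite{LL3}.

\subsection{The planar background}

Let $\Theta_c(y,t)$ be the monotone function of $y/\sqrt{1+t}$ that solves $\Theta_t=\frac{\kappa p_*}{c_pR}(\Theta_y/\Theta)_y$ and has limits $\theta_\pm$. Put $V_c=R\Theta_c/p_*$ and $U_c=u_*+\frac\kappa{c_p}\pa_y\log\Theta_c$. The viscous contact wave $\bar Q=(\bar\rho,\bar u,\bar\theta)$ is $(1/V_c,U_c,\Theta_c)$, expressed in the variable $x_1=\int_0^yV_c(z,t)\dd z+\int_0^tU_c(0,r)\dd r$.

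The planar datum is $(\rho_0^b,u_0^b,\theta_0^b)=\bar Q(\cdot,0)+e_0$, where $e_0=(e_\rho,e_u,e_\theta)$ belongs to $L^1(\R)$ and to $H^3\times H^2\times H^2$. In the mass label $y=\int_0^{x_1}\rho_0^b$, its conserved excess is
\[
Q=\int_\R\Bigl[\Bigl(\frac1{\rho_0^b},\,u_0^b-u_*,\,c_v\theta_0^b+\frac{(u_0^b-u_*)^2}2\Bigr)-(V_c,U_c-u_*,c_v\Theta_c)\big|_{t=0}\Bigr]\dd y.
\]
For a number $A\ge1$ we assume, with $\vartheta_0=\theta_0^b/\bar\theta(\cdot,0)$,
\begin{equation}\label{dat}
\|e_\rho\|_{H^1}+\|e_u\|_{L^2}^2+|Q|+\int_\R(\vartheta_0-\log\vartheta_0-1)\dd x_1\le A,\qquad \rho_0^b,\theta_0^b\ge A^{-1}.
\end{equation}

\begin{lemma}[{\cite[Theorem~1.1]{LL1}}]\label{l:bg}
There is $\delta_0(A)>0$, depending only on $A$ and the fixed data, such that for $0<\delta\le\delta_0(A)$ this datum generates a unique global planar solution $(\rho_b,u_be_1,\theta_b)$ of \eqref{NS} with the following regularity. On finite time intervals, $(\rho_b,u_b,\theta_b)-\bar Q$ is continuous into $H^3\times H^2\times H^2$ and $\pa_1(u_b,\theta_b)\in L^2_tH^2$. The functions $\rho_b,\theta_b$ stay between two positive constants, and, with $p_b=R\rho_b\theta_b$,
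\begin{equation}\label{r1}
\|(\rho_b,u_b,\theta_b)-\bar Q\|_{L^\infty}+\|p_b-p_*\|_{L^\infty}\le C_b(1+t)^{-1/2}.
\end{equation}
\end{lemma}

\subsection{The perturbation}

Put $q=(\phi,\psi,\zeta)=(\rho-\rho_b,u-u_be_1,\theta-\theta_b)$ and $\Pi=p-p_b$. A solution is strong if, on each compact time interval, $\rho$ and $\theta$ have positive lower bounds and
\begin{equation}\label{class}
q\in C_tH^2(\R^3),\qquad(\psi,\zeta)\in L^2_tH^3(\R^3),\qquad q_t\in L^2_tH^1(\R^3).
\end{equation}

\subsection{Notation and constants}

We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, $\la\cdot,\cdot\ra$ for the $L^2$ pairing, and $\la\xi\ra=(1+\xi^2)^{1/2}$. Norms of functions of $(x_1,t)$ are taken over $\R$, and a prime on such a function means $\pa_1$. The index $\sigma$ runs over $\pm$. Constants $C,c>0$ depend only on $A$ and the fixed data, while $C_b$ may depend on the background.

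From Section~\ref{s:bg} on, a Galilean transformation and a change of units give $u_*=0$ and $R=\rho_-=\theta_-=p_*=1$. This preserves \eqref{class} and changes the spatial norms and $A$ only by fixed factors. We put
\[
\nu=2\mu+\lambda,\qquad\vk=\kappa/c_p,\qquad2d=\nu+(\gamma-1)\vk,\qquad c_\sigma=\sqrt{\gamma\theta_\sigma}.
\]

\subsection{Main result}

\begin{theorem}[Li and Liu \cite{LL3}]\label{thm}
The threshold $\delta_0(A)$ of Lemma~\ref{l:bg} can be decreased, in terms of $A$ and the fixed data only, so that the following holds for $0<\delta\le\delta_0(A)$. Let $M_\rho,M_u,M_\theta\ge1$ and $0<m_\theta\le\Theta_\theta<\infty$. There are $\epsilon_0>0$ and $C_*$, depending only on these five numbers, $A$, the fixed data, $\theta_+$ and $e_0$, such that every $q_0=(\phi_0,\psi_0,\zeta_0)\in H^2(\R^3)$ with
\begin{equation}\label{small}
\begin{gathered}
\|\nabla^2\phi_0\|\le M_\rho,\qquad\|\nabla^2\psi_0\|\le M_u,\qquad\|\nabla\zeta_0\|\le M_\theta,\\
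m_\theta\le\theta_0^b+\zeta_0\le\Theta_\theta,\qquad\|q_0\|\le\epsilon_0
\end{gathered}
\end{equation}
generates a unique global strong solution of \eqref{NS}. It satisfies $\phi_t\in C([0,\infty);H^1)$ and \eqref{far}, and for $t\ge0$
\begin{gather}
\|(q,\Pi)(t)\|_\infty\le C_*\|q_0\|_{H^2}(1+t)^{-1/20},\label{r3}\\
\|(\rho-\bar\rho,u-\bar ue_1,\theta-\bar\theta,p-p_*)(t)\|_\infty\le C_*\|q_0\|_{H^2}(1+t)^{-1/20}+C_b(1+t)^{-1/2}.\label{rt}
\end{gather}
\end{theorem}

\begin{remark}[What is quoted]
Apart from standard tools, we use without proof only Lemmas~\ref{l:bg} and~\ref{l:imp}. They are one-dimensional results of the preprint \cite{LL1}, and they form part of what \cite{LL3} takes from there. No three-dimensional estimate of \cite{LL3} or \cite{HLWX} is used.
\end{remark}

\begin{remark}[Dependence on the data]
As in \cite{LL3}, $\epsilon_0$ and $C_*$ are independent of $\|\nabla^2\zeta_0\|$. The proof shows that they are also independent of $m_\theta$ and $\Theta_\theta$.
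\end{remark}

\subsection{Difficulties and method}

For large $t$ the background consists of a weak contact layer and two Burgers waves travelling at the sound speed. The strain of these waves is $O(t^{-1})$ with a large constant, so a plain estimate lets the energy grow like a large power of $t$. We show that a suitable energy grows at most like $t^{1/40}$.

\paragraph{The diffusion waves.}
If $U$ is a Burgers wave, then $G=1-t\pa_1U$ solves the linearized Burgers equation and lies between two positive constants. Weighting the resonant component by $1/G$ therefore removes the strain exactly. At transverse frequency $k$, this costs the Gronwall coefficient $C|k|^2t^{1/2}$, whose integral is bounded as long as $|k|t^{3/4}$ is bounded. Afterwards the transverse velocity controls the resonant component. Each frequency thus changes its energy once (Lemma~\ref{l:wave}).

\paragraph{The reduction.}
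For the velocity $V=\psi-\vk\nabla\zeta+\frac d\gamma\nabla\log(p/p_b)$, the acoustic equations are strictly parabolic, and the two sound modes decouple up to faster decaying terms. Lemma~\ref{l:wave} is applied to a cut-off of this system, with everything else treated as a force. Frequencies appear nowhere else. We need neither the auxiliary evolution problems nor the time-dependent Fourier multipliers of \cite{LL3}.

\paragraph{Decay and continuation.}
Derivatives gain a factor $t^{-1/4}$ in energy, and interpolation then gives \eqref{r3}. This replaces the adjoint smoothing and the uniformly local estimates of \cite{LL3}. The same derivative estimate damps the large initial $H^2$ norm.

\paragraph{Origin of the ideas.}
The following ideas come from \cite{LL3}: the scale $|k|\sim t^{-3/4}$, the lower bound for $1-t\pa_1U$, the corrector at high frequency, the logarithmic cut-off, the derivative estimate with weight $t^{1/4}$, the reduced energy near $t=0$, and the comparison of exponential damping with a polynomial threshold. The Gaussian entropy weight, its weighted trace inequality and the passage to decay by interpolation appear in \cite{HLWX}. The identity for $\int r^2/G$ is a case of the general relative entropy of \cite{MMP}. The monotone travelling weights are the ghost weights of \cite{Alinhac}. The effective velocity and the div--curl estimate follow the low Mach number theory \cite{MS,Alazard}, and the redistribution of viscosity in $V$ follows \cite{HZ}. The use of $G$ as a weight, the resulting Lemma~\ref{l:wave}, and the reduction to it appear to be new.

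\medskip
Section~\ref{s:bg} collects the background estimates. Sections~\ref{s:pre} and~\ref{s:en} contain the energy estimates, and Sections~\ref{s:dec} and~\ref{s:proof} conclude the proof. Finite time intervals are treated in Appendix~\ref{s:loc}.

\section{Background estimates}\label{s:bg}

\subsection{Results of the one-dimensional theory}

Let $X(y,t)$ be the background trajectory with mass label $y$, so that $X_t=u_b$ and $X_y=1/\rho_b$. We identify functions of $(x_1,t)$ and of $(y,t)$ through $x_1=X(y,t)$. Put $\tau=1+t$. For a fixed $c_G>0$ and $\pm y\ge0$, the contact profile satisfies \cite[Section~2.1]{LL1}
\begin{equation}\label{gauss}
|\Theta_c-\theta_\pm|+\tau^{1/2}|U_c|+\tau|\pa_yU_c|\le C\delta e^{-c_Gy^2/\tau}.
\end{equation}
Fix $\alpha=\min\{c_G/16,1/(8\vk)\}$. Let $\mathsf F_n$ be the distribution function of the centred normal law of variance $2n$, and put
\[
\Phi_{M,n}=1+(e^M-1)\mathsf F_n,\qquad A_b=(\pa_t+u_b\pa_1)u_b,\qquad B_b=(\pa_t+u_b\pa_1)\theta_b .
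\]
In this section, ``integrable'' means integrable in $t$ near $+\infty$. The next lemma collects \cite[Lemmas~3.2, 4.12, D.5 and~D.19, Corollary~B.2 and Proposition~D.20]{LL1}, in the form recorded in \cite[Section~2]{LL3}.

\begin{lemma}[Quoted estimates]\label{l:imp}
After $\delta_0(A)$ is decreased, the following hold.

\noindent{\rm(a)} There are $h_*\in\R$ and $M_\pm$ with $|M_\pm|\le C$ such that
\[
\bigl(\rho_b^{-1},u_b,c_v\theta_b+\tfrac12u_b^2\bigr)=(\Theta_c,U_c,c_v\Theta_c)(y+h_*,t)+\sum_\sigma\vartheta_\sigma\,(-1,s_\sigma,1)+(R_1,R_2,R_3),
\]
where $\sqrt\tau\|R_j\|_\infty\to0$ as $t\to\infty$, $s_\sigma=\sigma c_\sigma/\theta_\sigma$, and
\[
\frac{\gamma+1}2s_\sigma\vartheta_\sigma=-2d\,\pa_y\log\Phi_{M_\sigma,d/\theta_\sigma}\Bigl(\frac{y-s_\sigma t}{\sqrt\tau}\Bigr).
\]

\noindent{\rm(b)} For large $t$,
\[
|\rho_b-1|+|\theta_b-1|+\sqrt t\,|(\rho_b',u_b',\theta_b')|\le C\delta,\qquad|\theta_b''|\le C\delta t^{-1}+|e|,
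\]
where $t\|e\|_\infty^2$ is integrable. The following functions are integrable as well:
\[
\|(u_b',u_b'',\theta_b'',p_b',B_b)\|^2,\quad t^{1/2}\|(u_b',p_b')\|_\infty^2,\quad t\|(p_b'',A_b',B_b',(\theta_b''/p_b)')\|^2,\quad t^{1/4}\|(\log\rho_b)'''\|^2.
\]

\noindent{\rm(c)} Put $\mathsf A[f]=\sqrt\tau\int e^{-\alpha(y+h_*)^2/(6\tau)}f^2\dd y$. Then $\mathsf A[\pa_yR_2]$ is integrable. For $t\ge t_0$, with $t_0$ large, one has $p_b-1=g_1+g_2$, where $g_1(\cdot,t)\in H^1_{\rm loc}$, $\mathsf A[\pa_yg_1]^{1/2}$ is integrable, and
\[
\int_{t_0}^t\mathsf A[g_2]\dd r\le C_b+C\delta^2\log t.
\]
\end{lemma}

\subsection{Eulerian form}

Put $\mathsf u_M=-2d\,\Phi_{M,d}'/\Phi_{M,d}$. Let $\mathsf h$ be smooth and nondecreasing, with $\mathsf h=0$ on $(-\infty,-1]$ and $\mathsf h=1$ on $[1,\infty)$. Define $P_b=\log p_b$ and
\begin{gather*}
\xi_\sigma=\frac{\sigma x_1-c_\sigma t}{\sqrt t},\qquad W_\sigma=\frac{2\,\mathsf u_{\sigma M_\sigma}(\xi_\sigma)}{(\gamma+1)\sqrt t},\qquad
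\hat\theta=1+(\theta_+-1)\mathsf h\Bigl(\frac{x_1}{\sqrt t}\Bigr),\qquad\Gamma=\sqrt t\,e^{-\alpha x_1^2/t},\\
b_1=t^{-1}+|(P_b',u_b',\theta_b'')|,\qquad b_2=|(P_b'',u_b'',u_b''',\theta_b''')|,\qquad b_3=|(\log\rho_b)'''|,\\
m(t)=t^{1/2}\|b_1\|_\infty^2+t\|b_2\|^2+t^{1/4}\|b_3\|^2+\|\Gamma^{1/2}(u_b',\theta_b'',g_2)\|^2+\|\Gamma^{1/2}g_1'\|.
\end{gather*}
The Gaussians $W_\sigma$ and $\Gamma$ move apart at a positive speed, so for $t\ge1$
\begin{equation}\label{Wb}
|W_\sigma|+\sqrt t\,|W_\sigma'|\le Ct^{-1/2}\la\xi_\sigma\ra^{-1}(1+\Gamma)^{-1}.
\end{equation}

\begin{lemma}\label{l:eul}
Let $0<\eps<1/4$. If $\delta\le\eps$ is small in terms of $\eps$, $A$ and the fixed data, there is $S\ge\eps^{-4}$, depending on the background, such that for $t\ge S$
\begin{gather}
|\rho_b-1|+|\theta_b-1|+\sqrt t\,|(\rho_b',u_b',\theta_b')|\le\eps,\qquad t\|\theta_b''\|^2\le1,\label{B1}\\
\Bigl|u_b-\sum_\sigma\sigma W_\sigma\Bigr|+\Bigl|P_b-\sqrt\gamma\sum_\sigma W_\sigma\Bigr|+\frac1{1+\Gamma}\Bigl|\theta_b-\hat\theta-\frac{\gamma-1}{\sqrt\gamma}\sum_\sigma W_\sigma\Bigr|\le\frac\eps{\sqrt t},\label{B2}\\
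\int_S^tm\dd r\le C_b+\eps^2\log t.\label{B3}
\end{gather}
\end{lemma}

\begin{proof}
Write $X(y,t)=X(y,0)+\int_0^tu_b\dd r$. Since $e_\rho\in L^1$, we have $|X(y,0)-\theta_\pm y|\le C_b$ for $\pm y\ge0$. Uniformly in $y$, the time integrals of $U_c$, $R_2$ and the moving Gaussians $\vartheta_\sigma$ are $O(\delta\sqrt\tau)$, $o(\sqrt t)$ and $O(1)$. Hence $|x_1-\theta_\pm y|\le C\delta\sqrt t$ for $\pm y\ge0$ and large $t$. As $\theta_\sigma=1+O(\delta)$ and $\mathsf u_M(\xi)=-\mathsf u_{-M}(-\xi)$, it follows that $\vartheta_\sigma=\gamma^{-1/2}W_\sigma+O(\delta t^{-1/2})$. It also follows that $|y+h_*-x_1|\le\frac12|x_1|+\sqrt t$, and so
\[
|\Theta_c(y+h_*,t)-\hat\theta|\le C\delta t^{-1/2}\Gamma,\qquad\|\Gamma^{1/2}f\|^2\le C\mathsf A[f].
\]
Now (a) gives \eqref{B2}. By (a)--(c) and \eqref{gauss}, the last two terms of $m$ have integral at most $C_b+C\delta^2\log t$.

For $b_2$ we use $P_b''=p_b''/p_b-P_b'^2$, $\theta_b'''=p_b(\theta_b''/p_b)'+P_b'\theta_b''$, and the differentiated background equations
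\begin{gather*}
(\gamma-1)(p_b-2\nu u_b')u_b''=\gamma\vk\theta_b'''-(\rho_bB_b)'-(\gamma-1)p_b'u_b',\qquad
\nu u_b'''=(\rho_bA_b)'+p_b'',
\end{gather*}
where $\rho_bA_b=\nu u_b''-p_b'$. With (b), they show that the first three terms of $m$ are integrable. This proves \eqref{B3}.

Finally, $\pa_t\theta_b'=B_b'-u_b\theta_b''-u_b'\theta_b'$, so $t\|\pa_t\theta_b'\|^2$ is integrable. Thus $t\|\theta_b''\|^2$ has the integrable derivative $\|\theta_b''\|^2-2t\la\theta_b''',\pa_t\theta_b'\ra$, and has a limit. The limit is zero because $\|\theta_b''\|^2$ is integrable. Together with (b), this gives \eqref{B1}.
\end{proof}

\section{Perturbation equations and basic estimates}\label{s:pre}

\subsection{Equations}

Put
\[
\pi=\log\frac p{p_b},\qquad w=(\pi,\psi,\zeta),\qquad v=\psi-\vk\nabla\zeta,\qquad V=v+\frac d\gamma\nabla\pi,
\]
and use the abbreviations
\[
\varphi=\frac1\rho-\frac1{\rho_b},\qquad H_b=\gamma\vk\theta_b''+(\gamma-1)\nu u_b'^2,\qquad\Psi_*=(\gamma-1)\bigl(\Psi(\nabla u)-\nu u_b'^2\bigr).
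\]
Note that $|\Psi_*|\le C(|u_b'|+|\nabla\psi|)|\nabla\psi|$. Subtracting the background equations from \eqref{NS} gives
\begin{equation}\label{sys}
\pi_t+\gamma\Div v=f_\pi,\qquad\psi_t+\theta\nabla\pi-\cL\psi=f_\psi,\qquad\zeta_t+(\gamma-1)\Div v-\vk\Delta\zeta=f_\zeta,
\end{equation}
where
\begin{align*}
f_\pi&=-u\cdot\nabla\pi-\psi_1P_b'+\gamma\vk(p^{-1}-1)\Delta\zeta+(p^{-1}-p_b^{-1})H_b+\Psi_*/p,\\
f_\psi&=-u\cdot\nabla\psi+(\rho^{-1}-1)\cL\psi+(\nu\varphi u_b''-\psi_1u_b'-\zeta P_b')e_1,\\
f_\zeta&=-u\cdot\nabla\zeta-\psi_1\theta_b'-(\gamma-1)\bigl((\theta-1)\Div\psi+\zeta u_b'\bigr)+\gamma\vk(\rho^{-1}-1)\Delta\zeta+\varphi H_b+\Psi_*/\rho.
\end{align*}
Since $\cL=\nu\nabla\Div-\mu\curl^2$, it follows that
\begin{equation}\label{veq}
v_t+\theta\nabla\pi=2d\nabla\Div v-\mu\curl^2v+\vk(\nu-\vk)\nabla\Delta\zeta+f_\psi-\vk\nabla f_\zeta .
\end{equation}
With $\cL_d=d\nabla\Div-\mu\curl^2$, this gives
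\begin{equation}\label{Veq}
\begin{aligned}
\pi_t+\gamma\Div V-d\Delta\pi&=f_\pi,\\
V_t+\theta\nabla\pi-\cL_dV&=f_\psi+\nabla\Bigl[\vk(\nu-\vk)\Delta\zeta-\frac{d^2}\gamma\Delta\pi-\vk f_\zeta+\frac d\gamma f_\pi\Bigr].
\end{aligned}
\end{equation}

\subsection{Norms}

The entropy perturbation $\chi$ may be of size $\sqrt t$ in the contact layer, so we measure it with a weight. Put
\begin{gather*}
\chi=\zeta-\frac{\gamma-1}\gamma\hat\theta\pi,\qquad\eta=\frac\chi{1+\Gamma},\qquad\Lambda^2=\frac{\Gamma_t}{1+\Gamma}+t^{-1/2}\sum_\sigma\la\xi_\sigma\ra^{-2},\\
Z=(\pi,\psi,\nabla\psi,\nabla\zeta),\qquad\sz=|Z|+|\nabla\pi|,\\
E_0=\|\eta\|^2+\|Z\|^2,\qquad E_1=\|\nabla Z\|^2+\|\nabla^2\pi\|^2,\qquad E=E_0+E_1,\qquad D_1=\|\nabla^2Z\|^2,\\
D_0=E_1+\|\nabla\eta\|^2+\|\Lambda\eta\|^2,\qquad D=D_0+t^{-1}E,\qquad\cR=\eps D+\eps^{-1}mE.
\end{gather*}
The quantity $\cR$ collects all error terms. Note that $(mED)^{1/2}+mE\le C\cR$.

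In Sections~\ref{s:pre} and~\ref{s:en} we consider a strong solution on $[s,T]$, $s\ge S$, that satisfies
\begin{equation}\label{ap}
\|w\|_\infty+\|\eta\|_3+\|\sz\|_3\le\eps,\qquad\|\nabla\psi\|_3\|\nabla^2\pi\|^2\le\eps^3.
\end{equation}
The constants $C,c$ do not depend on $\eps$. We decrease $\eps$ finitely many times in terms of these constants, and then increase $S$ when needed. We always have $t^{-1/4}\le\eps$.

\subsection{Basic estimates}

For $b=b(x_1)$, the one-dimensional Sobolev inequality gives
\begin{equation}\label{tr}
\|bf\|^2\le2\|b\|^2\|f\|\|\pa_1f\|.
\end{equation}
Put $\mathsf l=\Gamma'/(1+\Gamma)$. From $\Gamma_t=\Gamma(\frac1{2t}+\frac{\alpha x_1^2}{t^2})$ we obtain
\begin{equation}\label{Gam}
\mathsf l^2\le\frac{4\alpha\Gamma_t}{1+\Gamma},\qquad|\Gamma'|\le C,\qquad\frac{\Gamma'^2}\Gamma\le\frac C{\sqrt t}.
\end{equation}
Since $\nabla\chi=(1+\Gamma)(\nabla\eta+\mathsf l\eta e_1)$, it follows that
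\begin{equation}\label{wz}
\Bigl\|\frac{|\nabla w|+t^{-1/2}|w|}{1+\Gamma}\Bigr\|^2\le CD,\qquad\|(1+\Gamma)\nabla\eta\|^2\le CE,\qquad\|\zeta\|^2\le CtE_0.
\end{equation}

Let $\|f\|_+^2=\|\nabla f\|^2+t^{-1}\|f\|^2$, and let $\|\cdot\|_-$ be the dual norm. We write $O_-(K)$ for a term whose $\|\cdot\|_-$ norm is at most $CK$. We have $\|(\pi,\psi,\eta,\nabla\zeta,v,V)\|_+^2\le CD$ and
\begin{equation}\label{R1}
\|f\|_-\le\sqrt t\|f\|,\qquad\|f\|_-\le C\|f\|_{6/5},\qquad\|\nabla f\|_-\le\|f\|.
\end{equation}
By the product rule, for $b=b(x_1)$,
\begin{align}
\|b\nabla f\|_-+\|b'f\|_-&\le C\sqrt t\|b\|_\infty\|f\|_+,\label{R2}\\
\|W_\sigma\nabla f\|_-+\|W_\sigma'f\|_-&\le Ct^{-1/2}\|\la\xi_\sigma\ra^{-1}(1+\Gamma)^{-1}f\|.\label{R3}
\end{align}
Call $\mathsf a$ a multiplier of size $K$ if $|\mathsf a|\le K$ and $|\nabla\mathsf a|\le K(t^{-1/2}+\mathsf g)$ with $\|\mathsf g\|_3\le1$. Then $\|\mathsf af\|_\pm\le CK\|f\|_\pm$. By \eqref{B1} and \eqref{ap}, smooth functions of $(w,\rho_b,\theta_b,\hat\theta)$ are multipliers of size $C$, while $\theta^{\pm1}-1$, $\rho^{-1}-1$ and $\hat\theta-1$ have size $C\eps$.

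The parts of the sources that are not small are
\begin{gather*}
\cW_\pi=\sum_\sigma\bigl(\sigma W_\sigma\pa_1\pi+\sqrt\gamma\,W_\sigma'V_1\bigr),\qquad
\cW_V=\sum_\sigma\Bigl(\sigma W_\sigma\pa_1V+W_\sigma'\Bigl(\sigma V_1+\frac{\gamma-1}{\sqrt\gamma}\pi\Bigr)e_1\Bigr),\\
f_c=\Gamma\eta\Bigl(\frac{\nu u_b''}p-\frac{p_b'}{p_b}\Bigr)e_1 .
\end{gather*}

\begin{lemma}[Source terms]\label{l:src}
We have $\|(f_\pi,f_\zeta)\|^2+|\la f_c,V/\theta\ra|\le C\cR$ and
\begin{equation}\label{neg}
f_\pi=-\cW_\pi+O_-(\eps D^{1/2}),\qquad f_\psi=-\cW_V+f_c+O_-(\eps D^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The contact layer.} By \eqref{Gam} and \eqref{wz},
\[
\sup_{x_1}\Gamma\int\eta^2\dd x'\le\int\bigl(|\Gamma'|\eta^2+2|\eta|\,|\Gamma\pa_1\eta|\bigr)\dd x\le CE.
\]
Hence, for $g=g(x_1)$,
\begin{equation}\label{ct}
\|\Gamma\eta g\|^2\le CE\|\Gamma^{1/2}g\|^2.
\end{equation}
Also $\|\Gamma^{-1/2}\pa_1(\Gamma\eta)\|^2\le2\|\Gamma\pa_1\eta\|\|\pa_1\eta\|+Ct^{-1/2}\|\eta\|^2\le C(ED)^{1/2}$. If $\|\sT\|^2\le CE$ and $\|\nabla\sT\|^2\le CD$, an integration by parts and \eqref{tr} now give
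\[
|\la\Gamma\eta g',\sT\ra|\le\|\Gamma\eta g\|\|\pa_1\sT\|+\|\Gamma^{-1/2}\pa_1(\Gamma\eta)\|\|\Gamma^{1/2}g\sT\|\le C\|\Gamma^{1/2}g\|(ED)^{1/2}.
\]
We apply this with $(g,\sT)=(u_b',V_1/(\theta p))$ and $(g_2,V_1/(\theta p_b))$, and apply \eqref{ct} with $g=g_1'$. The result is $|\la f_c,V/\theta\ra|\le C(mED)^{1/2}+CmE$.

\emph{The $L^2$ bound.} The terms $\psi\cdot\nabla w$ and $|\nabla\psi|^2$ have norm at most $C\eps E_1^{1/2}$, by the $L^3\times L^6$ H\"older inequality. The same bound holds when $\nabla\pi$, $\nabla\psi$ or $\Delta\zeta$ has a coefficient $O(\eps)$. When $\pi,\psi,\eta$ or $\nabla\zeta$ has a coefficient $O(\eps t^{-1/2})$, the norm is at most $C\eps D^{1/2}$. So is that of $W_\sigma\pa_1\zeta$, by \eqref{Wb} and \eqref{wz}. Next, $\|(\pi,\eta)H_b\|^2\le CmE$. Since $|\zeta|+|\varphi|\le C(\Gamma|\eta|+|\eta|+|\pi|)$, only $\Gamma\eta u_b'$ and $\Gamma\eta\theta_b''$ remain, and \eqref{ct} bounds their squared norms by $CmE$.

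\emph{The dual bound.} Each of the following terms is $O_-(\eps D^{1/2})$:
\begin{itemize}
\item $\psi\cdot\nabla(\pi,\psi)$, $\pi\Delta\zeta$ and $|\nabla\psi|^2$, by their $L^{6/5}$ norms;
\item $(\rho^{-1}-1)\cL\psi$, because its coefficient is a small multiplier;
\item $\pi H_b$, $u_b'\nabla\psi$ and $(\pi,\eta)u_b''$, by \eqref{B1}, \eqref{R1} and \eqref{R2};
\item $P_b\Delta\zeta$ and $\eta P_b'$, by \eqref{B2}, \eqref{R2}, \eqref{R3}, \eqref{wz} and $t^{-1/2}\|\la\xi_\sigma\ra^{-1}\eta\|\le\eps\|\Lambda\eta\|$.
\end{itemize}
We write $p^{-1}-1=\mathsf a_1\pi+\mathsf a_2P_b$ and $\varphi=(\Gamma\eta+\eta)/p+\mathsf a_3\pi$ with multipliers $\mathsf a_j$, and $\zeta=\Gamma\eta+\eta+\frac{\gamma-1}\gamma\hat\theta\pi$. Apart from $f_c$, the terms left over are
\[
u_b\pa_1\pi+\psi_1P_b',\qquad u_b\pa_1\psi+\bigl(\psi_1u_b'+\tfrac{\gamma-1}\gamma\hat\theta\pi P_b'\bigr)e_1.
\]
Here \eqref{B2} and \eqref{R2} allow us to replace $u_b,P_b$ by their Burgers parts, and then $\hat\theta$ by $1$. Finally, \eqref{R3} with $f=\nabla w$ and \eqref{wz} allow us to replace $\psi$ by $V$.
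\end{proof}

\subsection{The derivative estimate}

\begin{lemma}\label{l:der}
There is an absolutely continuous function $\cE_1\ge0$ such that
\begin{gather}
E_1\le C(\cE_1+t^{-1/2}E_0),\qquad\cE_1\le C(E_1+t^{-1/2}E_0),\label{E1eq}\\
\dot\cE_1+cD_1\le Ct^{-1/4}\cR.\label{E1d}
\end{gather}
\end{lemma}

\begin{proof}
\emph{A pointwise majorant.} Put $N_b=b_1(\sz+t^{-1/2}|\zeta|)+b_2(\sz+|\zeta|)$ and
\[
N=\eps|\nabla^2Z|+(\sz+t^{-1/2})(|\nabla Z|+|Z|^2)+N_b+b_3|\psi|,\qquad\mathcal N=\eps D_1+t^{-1/4}\cR.
\]
The Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\|Z\|_{12}^2+\|Z\|_6^3\le C\eps D_1^{1/2},\qquad\|\nabla Z\|_3^3\le C\eps D_1,\qquad\|\nabla\psi\|_\infty^3\le C\|\nabla\psi\|_3D_1.
\end{equation}
So $|\nabla Z|+|Z|^2$ has $L^6$ norm at most $CD_1^{1/2}$ and $L^2$ norm at most $CE_1^{1/2}$. By \eqref{tr} and \eqref{wz}, $\|N_b\|^2\le Ct^{-1/2}mE$ and $\|b_3\psi\|^2\le Ct^{-1/4}mE$. Therefore
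\begin{equation}\label{Nb}
\|N\|^2\le C\eps\mathcal N,\qquad\|N\|(D_1^{1/2}+\|N\|)+\|N_b\|D^{1/2}\le C\mathcal N.
\end{equation}

Let $z=\log(\theta/\theta_b)$ and $\varrho=\log(\rho/\rho_b)=\pi-z$. The density equation reads
\begin{equation}\label{rho}
\varrho_t+\Div\psi=f_\varrho:=-u\cdot\nabla\varrho-\psi_1(\log\rho_b)'.
\end{equation}
From \eqref{NS}, Lemma~\ref{l:eul} and \eqref{ap} we have
\begin{gather*}
|u|+|p-1|+|\nabla(\rho,u,\theta)|\le C(\sz+t^{-1/2}),\qquad|\theta_t|\le C(|\nabla Z|+|Z|^2+b_1),\\
|\varphi|\le C|w|,\qquad|\nabla\varphi|+|\nabla z|\le C(\sz+t^{-1/2}|\zeta|),\qquad|H_b|\le Cb_1,\qquad|H_b'|\le Cb_2,\\
|(\log\rho_b)''|\le C(b_1+b_2),\qquad|\nabla^2z|\le C\bigl(|\nabla^2\zeta|+|\nabla\zeta|^2+t^{-1/2}|\nabla\zeta|+(|\theta_b''|+t^{-1})|\zeta|\bigr).
\end{gather*}
Also $u$, $\rho-1$ and $\theta-1$ are $O(\eps)$. With these bounds, the product rule applied term by term gives
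\begin{equation}\label{pw}
\begin{gathered}
|f_\pi|+|f_\psi+\zeta P_b'e_1|+|\nabla(f_\psi,f_\zeta,f_\varrho)|\le CN,\\
|\nabla((\theta-1)\nabla\pi)|+|\nabla^2(v/\theta-v)|+|v\theta_t|\le CN,\\
|\nabla(\zeta P_b')|+|\nabla(\zeta P_b'/\theta)|\le CN_b,\qquad|\nabla^3z|\le C(|\nabla^3\zeta|+N),\\
|\Delta f_\varrho+u\cdot\nabla\Delta\pi|\le C(N+|\nabla\psi||\nabla^2\pi|).
\end{gathered}
\end{equation}

\emph{First order.} Let $K=\vk(\nu+\vk)/(\gamma-1)$ and
\[
\mathcal I=\frac1\gamma\int\theta|\nabla\pi|^2\dd x+\|\Div v\|^2+K\|\Delta\zeta\|^2+\|\curl(v/\theta)\|^2.
\]
Test the $\pi$ equation with $-\gamma^{-1}\Div(\theta\nabla\pi)$, equation \eqref{veq} with $-\nabla\Div v$, and the $\zeta$ equation with $K\Delta^2\zeta$. The two terms $\la\Div v,\Div(\theta\nabla\pi)\ra$ cancel. Next, divide \eqref{veq} by $\theta$. By \eqref{pw},
\[
(v/\theta)_t=-\mu\curl^2v+\nabla(\cdots)-\zeta P_b'e_1/\theta+O(N),
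\]
and we test this with $\curl^2(v/\theta)=\curl^2v+O(N)$. In the two terms containing $\zeta P_b'$ we integrate by parts once, which bounds them by $C\|N_b\|D^{1/2}$. Moreover, by \eqref{GN},
\[
\int|\theta_t||\nabla\pi|^2\dd x\le C\bigl(\|\nabla Z\|_3^3+\|Z\|_6^6+\|b_1\|_\infty E_1\bigr)\le C\mathcal N.
\]
The other source terms are bounded by \eqref{pw} and \eqref{Nb}. Thus
\[
\tfrac12\dot{\mathcal I}+\mu\|\curl^2v\|^2+2d\|\nabla\Div v\|^2-2\vk^2\la\nabla\Div v,\nabla\Delta\zeta\ra+K\vk\|\nabla\Delta\zeta\|^2\le C\mathcal N.
\]
The quadratic form is positive definite because $2dK\vk>\vk^4$. With $\mathcal D=\|\nabla^2\psi\|^2+\|\nabla^3\zeta\|^2$, we obtain
\begin{equation}\label{d1}
\dot{\mathcal I}+c\mathcal D\le C\mathcal N.
\end{equation}

\emph{Second order.} Let $\mathcal T=\|\Delta\varrho\|^2+\|\Delta\psi\|^2$. Test \eqref{rho} with $\Delta^2\varrho$ and the $\psi$ equation with $\Delta^2\psi$. This is justified by mollification and Friedrichs' commutator lemma, since $\nabla u\in L^1_tL^\infty$. The coupling terms add up to
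\[
\la\Delta\pi-\Delta\varrho,\Delta\Div\psi\ra=-\la\nabla\Delta z,\nabla\Div\psi\ra\le C(\mathcal D+\mathcal N).
\]
The density source gives
\[
\la\Delta\varrho,\Delta f_\varrho\ra=\la\Delta\pi,\Delta f_\varrho\ra+\la\nabla\Delta z,\nabla f_\varrho\ra\le C\mathcal N+C\|\nabla u\|_\infty\|\nabla^2\pi\|^2.
\]
By \eqref{GN} and \eqref{ap},
\[
\|\nabla\psi\|_\infty\|\nabla^2\pi\|^2\le C\bigl(\|\nabla\psi\|_3\|\nabla^2\pi\|^2\bigr)^{1/3}D_1\le C\eps D_1.
\]
The velocity source $f_\psi-(\theta-1)\nabla\pi$ has gradient $O(N)$. Hence
\begin{equation}\label{d2}
\dot{\mathcal T}+c\|\nabla^3\psi\|^2\le C(\mathcal D+\mathcal N).
\end{equation}
For $\mathcal C=\la\Div\psi,\Delta\pi\ra$, equations \eqref{sys} give
\begin{equation}\label{d3}
\dot{\mathcal C}+\|\Delta\pi\|^2\le\nu\la\Delta\Div\psi,\Delta\pi\ra+\gamma\la\nabla\Div\psi,\nabla\Div v\ra+C\mathcal N.
\end{equation}

Set $\cE_1=\mathcal I+\lambda_1(\mathcal T+\lambda_2\mathcal C)$, choosing first $\lambda_2$ and then $\lambda_1$ small. Since $D_1=\mathcal D+\|\nabla^3\psi\|^2+\|\nabla^2\pi\|^2$, the inequalities \eqref{d1}--\eqref{d3} give \eqref{E1d} for small $\eps$. Nonnegativity and \eqref{E1eq} follow from
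\begin{gather*}
|\mathcal C|\le\|\Delta\psi\|\|\nabla\pi\|,\qquad\|\curl v-\theta\curl(v/\theta)\|\le C\eps\|v\|_+,\\
\|\Delta\pi-\Delta\varrho\|^2\le C(\|\nabla^2\zeta\|^2+t^{-1/2}E_0).
\end{gather*}
The last bound uses \eqref{tr} and $t\|\theta_b''\|^2\le1$.
\end{proof}

\section{Weighted energy estimates}\label{s:en}

Throughout this section $a=1/100$.

\subsection{One diffusion wave}

Let $\frac12\sqrt\gamma\le\cs\le2\sqrt\gamma$ and $|M|\le C$. Put
\[
\xi=\frac{x_1-\cs t}{\sqrt t},\qquad U=t^{-1/2}\mathsf u_M(\xi),\qquad W=\frac{2U}{\gamma+1}.
\]
For unknowns $(P,V)$, consider the linear system
\begin{equation}\label{mod}
\begin{aligned}
P_t+\cs\Div V-d\Delta P+W\pa_1P+W'V_1+\omega(P-V_1)&=F_P,\\
V_t+\cs\nabla P-\cL_dV+W\pa_1V+W'V_1e_1+(\gamma-1)\nabla(WP)+\omega(V-Pe_1)&=F_V.
\end{aligned}
\end{equation}

\begin{lemma}\label{l:wave}
There are $s_0,L_0,C$, depending only on $A$ and the fixed data, with the following property. Let $s\ge s_0$, and let $\omega(x_1,t)\ge0$ vanish for $|\xi|\le L_0$. Let $(P,V)\in C_tL^2\cap L^2_tH^1$ solve \eqref{mod} on $[s,T]$, with $\omega(P,V)\in L^2_tL^2$ and $F=(F_P,F_V)\in L^2_tH^{-1}$. Then
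\begin{equation}\label{wave}
t^{-a}\|(P,V)(t)\|^2\le Cs^{-a}\|(P,V)(s)\|^2+C\int_s^t(t')^{-a}\|F(t')\|_-^2\dd t'.
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem it suffices to prove \eqref{wave} for each transverse frequency $k\ne0$, with a constant independent of $k$. Norms are now taken over $x_1\in\R$, $\nabla=(\pa_1,ik)$, and real parts of pairings are understood. Put
\begin{gather*}
r=\frac{P+V_1}{\sqrt2},\qquad l=\frac{P-V_1}{\sqrt2},\qquad V_\perp=(V_2,V_3),\\
Y=(r,l,V_\perp),\qquad\cG=t^{-1/2}\|\la\xi\ra^{-1}(l,V_\perp)\|^2.
\end{gather*}
The system becomes
\[
Y_t+\cs\Bigl(\pa_1r+\frac{ik\cdot V_\perp}{\sqrt2},\,-\pa_1l+\frac{ik\cdot V_\perp}{\sqrt2},\,\frac{ik(r+l)}{\sqrt2}\Bigr)+\omega(0,2l,V_\perp)=\mathcal BY-\mathcal MY+F,
\]
where $\mathcal BY$ collects the viscous terms and $\mathcal MY$ those containing $W$. They satisfy
\begin{gather*}
\la\mathcal BY,Y\ra\le-c\|\nabla Y\|^2,\qquad\|\mathcal BY\|_-\le C\|Y\|_+,\qquad\mathcal BY=\pa_1^2(dr,dl,\mu V_\perp)+O_-(|k|\|Y\|),\\
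\|\mathcal MY\|_-\le Ct^{-1/2}\|\la\xi\ra^{-1}Y\|,\qquad|\mathcal MY|\le Ct^{-1/2}\la\xi\ra^{-1}(|\nabla Y|+t^{-1/2}|Y|).
\end{gather*}
The first component of $\mathcal MY$ is
\[
\pa_1(Ur)-W'l+\tfrac{\gamma-1}2\pa_1(Wl)=\pa_1(Ur)+O_-(t^{-1/4}\cG^{1/2}).
\]
The term with $\omega$ has the favourable sign in each of the energies $I_0,I_1,I_2$ below, and we discard it.

\emph{Components that cross the wave.} Let $B=2+\arctan\xi$ and $I_0=\int B|Y|^2$. We have $B_t=-\cs B'+O(t^{-1})$ and $B'=t^{-1/2}\la\xi\ra^{-2}$. The first-order terms therefore contribute $-\cs\int B'(2|l|^2+|V_\perp|^2)+O(t^{-1}\|Y\|^2)$ to $\dot I_0$. Thus
\begin{equation}\label{I0}
\dot I_0+\cs\,\cG\le C(\|Y\|_+^2+\|F\|_-^2).
\end{equation}

\emph{Early times.} By the Cole--Hopf formula, $U_t+(\cs+U)U'=dU''$. Hence $G=1-tU'=1-\mathsf u_M'(\xi)$ solves
\[
G_t+((\cs+U)G)'=dG''.
\]
Moreover $G=2d\,\pa_\xi^2\log(e^{\xi^2/4d}\Phi_{M,d})$. Since $\Phi_{M,d}$ is the Gaussian convolution of a positive step function, $e^{\xi^2/4d}\Phi_{M,d}$ is the Laplace transform of a positive density. Its logarithm has a positive second derivative, by the Cauchy--Schwarz inequality. So $G>0$. As $G$ is continuous in $(\xi,M)$ and $G-1$ has Gaussian decay, $c\le G\le C$.

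If $r_t+\pa_1((\cs+U)r)-d\pa_1^2r=f$, the equation for $G$ and an integration by parts give
\[
\ddt\int\frac{|r|^2}G+2d\int G\Bigl|\pa_1\frac rG\Bigr|^2=2\Bigl\la f,\frac rG\Bigr\ra .
\]
Let $I_1=\int(|r|^2/G+|l|^2+|V_\perp|^2)$. In $\dot I_1$ the transverse first-order terms cancel, except for a multiple of $\la ik\cdot V_\perp,(G^{-1}-1)r\ra$. Since $|G^{-1}-1|\le C\la\xi\ra^{-1}$, we get
\[
\dot I_1+c\|\pa_1(r/G,l,V_\perp)\|^2\le C|k|t^{1/4}(I_1\cG)^{1/2}+C\|Y\|_+\bigl(t^{-1/4}\cG^{1/2}+|k|\|Y\|+\|F\|_-\bigr).
\]
Add $(a/t+|k|^2)I_1$ to both sides. The terms on the left other than $\dot I_1$ then control $c\|Y\|_+^2$. Next add a small multiple $\lambda_0$ of \eqref{I0}, and use Young's inequality. If $s_0$ is large, $I_-=I_1+\lambda_0I_0$ satisfies
\begin{equation}\label{early}
\dot I_-\le\Bigl(\frac at+C|k|^2t^{1/2}\Bigr)I_-+C\|F\|_-^2.
\end{equation}

\emph{Late times.} Let $I_2=\|Y\|^2$. The plain energy estimate gives
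\[
\dot I_2+c\|Y\|_+^2\le\frac a{2t}I_2+\frac Ct\|\la\xi\ra^{-1}Y\|^2+C\|F\|_-^2.
\]
Choose $L_0$ large and a smooth $h=h(\xi)\in[0,1]$ with $h=1$ for $|\xi|\le L_0/2$ and $h=0$ for $|\xi|\ge L_0$. The region $|\xi|\ge L_0/2$ contributes at most $CL_0^{-2}\|Y\|_+^2$, which is absorbed. Hence
\begin{equation}\label{I2}
\dot I_2+c\|Y\|_+^2\le\frac a{2t}I_2+\frac{C_1}t\int h|r|^2+Ct^{-1/2}\cG+C\|F\|_-^2.
\end{equation}
Put $g=-ik\cdot V_\perp/|k|^2$ and $I_3=t^{-1}\la hr,g\ra$. On the support of $h$ we have $\omega=0$, and
\begin{align*}
g_t+\tfrac\cs{\sqrt2}(r+l)&=O_-\bigl(|k|^{-1}(\|Y\|_++\|F\|_-)\bigr),\\
r_t+\cs\pa_1r+\tfrac\cs{\sqrt2}ik\cdot V_\perp&=O_-(\|Y\|_++\|F\|_-).
\end{align*}
Also $|h_t|\le Ct^{-1/2}$, and the $L^2$ norm of $g$ over the support of $h$ is at most $C|k|^{-1}t^{1/4}\cG^{1/2}$. Therefore
\[
\dot I_3+\frac\cs{2t}\int h|r|^2\le Ct^{-1/2}\cG+\frac C{t|k|}\|Y\|_+\bigl(t^{1/4}\cG^{1/2}+\|Y\|_++\|F\|_-\bigr).
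\]
Suppose that $|k|t^{3/4}\ge K$. Then $|I_3|\le K^{-1}I_2$, and the last term above is at most $CK^{-1}(\|Y\|_+^2+\cG+\|F\|_-^2)$. Choose $\lambda_0$ small, and then $K$ and $s_0$ large. By \eqref{I0} and \eqref{I2}, the function $I_+=I_2+\lambda_0I_0+2C_1I_3/\cs$ satisfies $I_+\ge I_2/2$ and
\begin{equation}\label{late}
\dot I_+\le\frac atI_++C\|F\|_-^2.
\end{equation}

\emph{Conclusion.} Use \eqref{early} up to the time $t_k=(K/|k|)^{4/3}$ and \eqref{late} afterwards. Each of $I_\pm$ is comparable to $\|Y\|^2$ where it is used. Since $\int_0^{t_k}|k|^2t^{1/2}\dd t=\frac23K^2$ is independent of $k$, Gronwall's inequality proves \eqref{wave}.
\end{proof}

\subsection{The acoustic energy}

Put $\cR_*=\cR+\|\nabla^2(\pi,\zeta)\|^2$.

\begin{lemma}\label{l:ac}
There is an absolutely continuous function $\cE_{\rm ac}\ge c\|(\pi,V)\|^2$ such that $\cE_{\rm ac}(s)\le CE(s)$ and
\begin{equation}\label{ac}
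\dot\cE_{\rm ac}+c\|\nabla(\pi,V)\|^2\le\frac{2a}t\cE_{\rm ac}+C\cR_*.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Veq}, \eqref{R1} and Lemma~\ref{l:src},
\begin{equation}\label{acs}
\begin{aligned}
\pi_t+\gamma\Div V-d\Delta\pi+\cW_\pi&=O_-(\cR_*^{1/2}),\\
V_t+\theta\nabla\pi-\cL_dV+\cW_V&=f_c+O_-(\cR_*^{1/2}).
\end{aligned}
\end{equation}

\emph{The energy near the waves.} Let $\beta(\xi)=1$ for $\xi\ge-1/\eps$, and $\beta(\xi)=\mathsf h(1-\eps\log(\eps|\xi|))$ for $\xi<-1/\eps$. This function is smooth and nondecreasing, vanishes near $-\infty$, and satisfies $|\xi\beta'|+|\beta'|+|\beta''|\le C\eps$. Put $\beta_\sigma=\beta(\xi_\sigma)$ and $\cs=c_+$. We claim that
\[
\beta_+\,(\cs\pi/\gamma,\,V)
\]
solves \eqref{mod} with $W=W_+$, with $\|F\|_-^2\le C\cR_*$, and with $\omega=\cs\,\pa_1\beta_+/\beta_+$, extended by zero where $\beta_+=0$.

Multiply \eqref{acs} by $\beta_+$. Since $\pa_t\beta_+=-\cs\pa_1\beta_++O(\eps/t)$, the commutators with the first-order terms give the terms containing $\omega$, up to $O_-(\eps D^{1/2})$. The commutators with the viscous terms and with $W_+\nabla$ are also $O_-(\eps D^{1/2})$.

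After $S$ is increased, $x_1\ge\cs t/2$ on the support of $\beta_+$. There $\hat\theta=\theta_+$, while $\Gamma$, $W_-$ and their derivatives are exponentially small in $t$. Hence the terms containing $W_-$, and by \eqref{R2} also $\beta_+f_c$, are $O_-(\eps D^{1/2})$. By \eqref{B2}, on the same set,
\[
\Bigl|\theta-\theta_+-\frac{\gamma-1}{\sqrt\gamma}W_+\Bigr|\le C(\eps t^{-1/2}+|\eta|+|\pi|).
\]
By \eqref{R1} and \eqref{ap}, the product of this difference with $\beta_+\nabla\pi$ is $O_-(\eps D^{1/2})$. Finally $\theta_+=\cs^2/\gamma$, and the factors $\cs/\sqrt\gamma=1+O(\delta)$ in front of $W_+$ may be replaced by $1$, by \eqref{R3}. This proves the claim.

The reflection $(x_1,V_1)\mapsto(-x_1,-V_1)$ gives the same statement for $\sigma=-$. Lemma~\ref{l:wave} applies if $1/\eps\ge L_0$ and $S\ge s_0$. It yields $\|\beta_\sigma(\pi,V)\|^2\le CJ$, where $J$ is defined by
\begin{equation}\label{J}
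\dot J=\frac atJ+\cR_*,\qquad J(s)=E(s).
\end{equation}
Since $\la\xi_\sigma\ra^{-1}\le\beta_\sigma+\eps$, we conclude that
\begin{equation}\label{loc}
t^{-1}\|\la\xi_\sigma\ra^{-1}(\pi,V)\|^2\le Ct^{-1}J+C\cR.
\end{equation}

\emph{The total energy.} Let $\cE=\int(\pi^2/\gamma+|V|^2/\theta)\dd x$, and test \eqref{acs} with $(\pi/\gamma,V/\theta)$. The first-order terms cancel. We have $\la\cL_dV,V/\theta\ra\le-c\|\nabla V\|^2+C\eps D$, and $f_c$ contributes at most $C\cR$ by Lemma~\ref{l:src}.

It remains to bound $\cW_\pi$, $\cW_V$ and $\int\theta_t|V|^2/\theta^2$. By \eqref{sys} and Lemma~\ref{l:src},
\[
\int|\zeta_t||V|^2\dd x\le\|\zeta_t\|\|V\|_3\|V\|_6\le C\eps(D+\cR)\le C\cR.
\]
Since $\pa_t\theta_b=-u_b\theta_b'-(\gamma-1)\theta_bu_b'+H_b/\rho_b$, the bounds \eqref{B1}, \eqref{B2} and \eqref{R1}--\eqref{R3} give
\[
\|(\cW_\pi,\cW_V,V\pa_t\theta_b)\|_-\le C\eps D^{1/2}+Ct^{-1/2}\sum_\sigma\|\la\xi_\sigma\ra^{-1}(\pi,V)\|.
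\]
By Young's inequality and \eqref{loc},
\[
\dot\cE+c\|\nabla(\pi,V)\|^2\le\frac at\cE+\frac{C_2}tJ+C\cR_*.
\]
In view of \eqref{J}, the function $\cE_{\rm ac}=\cE+C_2J/a$ satisfies \eqref{ac}.
\end{proof}

\subsection{The entropy}

\begin{lemma}\label{l:ent}
With $B=\sum_\sigma(2+\arctan\xi_\sigma)$,
\begin{align}
\ddt\int B\eta^2\dd x+c(\|\nabla\eta\|^2+\|\Lambda\eta\|^2)&\le C\|\nabla\pi\|^2+C\cR,\label{en0}\\
\ddt\|\nabla\chi\|^2+c\|\nabla^2\zeta\|^2&\le C\|\nabla^2\pi\|^2+C\cR.\label{en1}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{sys},
\[
\chi_t-\vk\Delta\zeta=f_\chi:=f_\zeta+(\gamma-1)(\hat\theta-1)\Div v-\tfrac{\gamma-1}\gamma(\hat\theta f_\pi+\hat\theta_t\pi).
\]
Lemma~\ref{l:src} gives $\|f_\chi\|^2\le C\cR$, and $\|\Delta\chi-\Delta\zeta\|^2\le C\|\nabla^2\pi\|^2+C\cR$. Testing with $-\Delta\chi$ proves \eqref{en1}.

For \eqref{en0} we test with $\sT=B\eta/(1+\Gamma)$. A direct computation gives
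\begin{multline*}
\la\chi_t-\vk\Delta\chi,\sT\ra=\frac12\ddt\int B\eta^2\dd x\\
+\int\Bigl[\vk B|\nabla\eta|^2+\Bigl(\frac{B\Gamma_t}{1+\Gamma}-\vk B\mathsf l^2-\frac{B_t}2\Bigr)\eta^2+\vk B'\eta(\pa_1\eta+\mathsf l\eta)\Bigr]\dd x.
\end{multline*}
Here $-B_t\ge ct^{-1/2}\sum_\sigma\la\xi_\sigma\ra^{-2}-Ct^{-3/2}$ and $|B'|\le C\eps\Lambda$. By \eqref{Gam} and $8\alpha\vk\le1$, the last integral is at least $c(\|\nabla\eta\|^2+\|\Lambda\eta\|^2)-C\eps D$. The test function satisfies
\begin{gather*}
\|(1+\Gamma)\nabla\sT\|\le C(\|\nabla\eta\|+\|\Lambda\eta\|),\qquad\|(1+\Gamma)\sT\|_6+t^{-1/2}\|(1+\Gamma)\sT\|\le CD^{1/2},\\
t^{-1/2}\|\la\xi_\sigma\ra^{-1}(1+\Gamma)\sT\|\le C\eps D^{1/2}.
\end{gather*}
Thus $\la\Delta(\zeta-\chi),\sT\ra\le C\|\nabla\pi\|\|\nabla\sT\|+C\eps D$. It remains to show that $|\la f_\chi,\sT\ra|\le C\eps D$.

The contribution of $\hat\theta(f_\pi+\cW_\pi)$ has this bound by \eqref{neg}. For the other terms, put
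\[
\mathsf y=|\nabla w|+t^{-1/2}|w|+(1+\Gamma)(|\nabla\psi|+t^{-1/2}|\psi|).
\]
Then $\|\mathsf y/(1+\Gamma)\|\le CD^{1/2}$ by \eqref{wz}. So $|\la f+\Div g,\sT\ra|\le C\eps D$ whenever
\[
|f|\le C\Bigl(\eps t^{-1/2}+t^{-1/2}\sum_\sigma\la\xi_\sigma\ra^{-1}+|\eta|+\sz\Bigr)\mathsf y,\qquad|g|\le C\eps\mathsf y.
\]
All remaining terms have this form:
\begin{itemize}
\item The terms $u\cdot\nabla\zeta$, $\hat\theta\cW_\pi$, $\hat\theta_t\pi$, $\Psi_*/\rho$ and $\varphi u_b'^2$ satisfy the bound for $f$.
\item The terms with $\Div\psi$ add up to $-(\gamma-1)(\theta-\hat\theta)\Div\psi$, which satisfies the bound for $f$ by \eqref{B2}.
\item The coefficient $\mathsf a$ of $\Delta\zeta$ is $O(\eps)$, with $|\nabla\mathsf a|\le C(\sz+\eps t^{-1/2})$. We write $\mathsf a\Delta\zeta=\Div(\mathsf a\nabla\zeta)-\nabla\mathsf a\cdot\nabla\zeta$, and likewise $\varphi\theta_b''=\pa_1(\varphi\theta_b')-\theta_b'\pa_1\varphi$.
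\item In $\psi_1\theta_b'$ and $\zeta u_b'$ we insert \eqref{B2}. The Burgers parts and $\psi_1\hat\theta'$ satisfy the bound for $f$, since $|\hat\theta'|\le C\eps t^{-1}\Gamma$. For each remainder $b$ we use $\psi_1b'=\pa_1(\psi_1b)-b\pa_1\psi_1$, or the same formula with $\zeta$.\qedhere
\end{itemize}
\end{proof}

\subsection{Closing the weighted estimate}

\begin{lemma}\label{l:close}
If $\eps$ is small in terms of $A$ and the fixed data, then \eqref{ap} on $[s,T]$ implies
\begin{equation}\label{grow}
E_0(t)+t^{1/4}E_1(t)\le C_b\,s^{1/4}\|w(s)\|_{H^2}^2\,t^{1/40}\qquad(s\le t\le T),
\end{equation}
with $C_b$ independent of $s$ and $T$.
\end{lemma}

\begin{proof}
Let
\[
\mathcal F=\cE_{\rm ac}+\lambda_3\int B\eta^2\dd x+K_1\|\nabla\chi\|^2+t^{1/4}\cE_1 .
\]
Choose $\lambda_3$ so small that \eqref{ac} absorbs the term $\|\nabla\pi\|^2$ from \eqref{en0}. Choose $K_1$ so large that \eqref{en1} absorbs the term $\|\nabla^2\zeta\|^2$ in $\cR_*$. By Lemma~\ref{l:der},
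\[
\ddt(t^{1/4}\cE_1)+ct^{1/4}D_1\le C\cR.
\]
This absorbs all terms $\|\nabla^2\pi\|^2$, because $t^{1/4}\ge1/\eps$. From the definitions of $V$ and $\chi$,
\[
E_1\le C(\|\nabla(\pi,V)\|^2+\|\nabla^2\zeta\|^2+D_1),\qquad E_0\le C(\|(\eta,\pi,V,\nabla\chi)\|^2+E_1).
\]
With \eqref{E1eq}, these bounds give $E_0+t^{1/4}E_1\le C\mathcal F$ and
\[
\dot{\mathcal F}+cD_0\le\frac{2a}t\mathcal F+C\cR\le C\eps D_0+\Bigl(\frac{2a+C\eps}t+\frac{Cm}\eps\Bigr)\mathcal F.
\]
For small $\eps$, Gronwall's inequality and \eqref{B3} yield $\mathcal F(t)\le C_b\mathcal F(s)t^{2a+C\eps}$, with $2a+C\eps\le1/40$. Finally $\mathcal F(s)\le Cs^{1/4}\|w(s)\|_{H^2}^2$.
\end{proof}

\section{Decay and continuation}\label{s:dec}

Put $\sq=(\varrho,\psi,\zeta)$, with $\varrho=\log(\rho/\rho_b)$ as before. If $t\ge S$ and $\|\zeta\|_\infty\le1/4$, then $\pi=\varrho+\log(1+\zeta/\theta_b)$, \eqref{B1} and \eqref{tr} show that $w$ and $\sq$ have comparable $L^2$ norms and comparable $H^2$ norms.

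\begin{lemma}[Damping]\label{l:damp}
If \eqref{ap} holds on $[S,T]$, then
\[
\|w(T)\|_{H^2}^2\le C_bTe^{-c(T-S)}\|w(S)\|_{H^2}^2+C_{b,T}\sup_{[S,T]}\|w\|^2.
\]
\end{lemma}

\begin{proof}
By \eqref{E1eq} and interpolation,
\[
E+D+\cE_1\le C\|w\|_{H^2}^2\le C\bigl(\min\{\cE_1,D_1\}+\|w\|^2\bigr).
\]
So for small $\eps$, \eqref{E1d} gives $\dot\cE_1+(c-Cm/\eps)\cE_1\le C(1+m/\eps)\|w\|^2$. Integrate this, using \eqref{B3} and $C\eps\le1$.
\end{proof}

\begin{lemma}[Late start]\label{l:late}
There is $\iota>0$, depending on the background, with the following property. If $s\ge S$ and a strong solution on $[0,s]$ satisfies $I:=s^{1/4}\|w(s)\|_{H^2}^2\le\iota$, then it is global, and
\[
\|w(t)\|_\infty\le C_bI^{1/2}t^{-1/20}\qquad(t\ge s).
\]
\end{lemma}

\begin{proof}
For small $\iota$, \eqref{ap} holds strictly at time $s$. While it holds, \eqref{grow} and interpolation give
\begin{gather*}
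\|w\|_\infty^2+\|\sz\|_3^2\le C(EE_1)^{1/2}\le C_bI\,t^{1/40-1/8}=C_bI\,t^{-1/10},\\
\|\eta\|_3^3\le C\|\eta\|^2\|w\|_\infty\le C_bI^{3/2}t^{1/40-1/20},\qquad\|\nabla^2\pi\|^2\le C_bI.
\end{gather*}
If $\iota$ is small, these bounds improve \eqref{ap}. By \eqref{wz}, $\|w\|_{H^2}^2\le CtE$ stays bounded on finite intervals. Lemma~\ref{l:local} and continuity in $H^2$ therefore extend the solution, together with \eqref{ap}, to all times.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix $\eps$ as required in Sections~\ref{s:pre}--\ref{s:dec}, and then $\delta_0(A)$ by Lemma~\ref{l:eul}. Both depend only on $A$ and the fixed data. Next fix the background, and with it $S$ and $\iota$.

Assume \eqref{small} with $\epsilon_0$ small. Interpolation shows that $\|\phi_0\|_\infty$ is small, so the initial density is bounded below. It also shows that
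\[
\|(\varrho,\psi)(0)\|_{H^2}+\|\zeta_0\|_{H^1}\le M_0,\qquad\|\sq(0)\|\le C_b\epsilon_0,\qquad\|\sq(0)\|_{H^2}\le C_b\|q_0\|_{H^2},
\]
where $M_0$ depends only on the background and $M_\rho,M_u,M_\theta$. Lemma~\ref{l:fin} on $[0,S]$ gives $\|w(S)\|_{H^2}\le K$ for all small $\epsilon_0$, with $K$ depending only on the background and $M_0$.

Choose $T>S$ so large that
\[
C_bT^{5/4}e^{-c(T-S)}K^2\le\iota/2,
\]
with the constants of Lemma~\ref{l:damp}. Now apply Lemma~\ref{l:fin} on $[0,T]$. On $[S,T]$, the $H^2$ norm of $\sq$ is at most $K_T$, and its $L^2$ norm is at most $C_bK_T\epsilon_0$. After $\epsilon_0$ is decreased, interpolation gives \eqref{ap} on $[S,T]$, and Lemma~\ref{l:damp} gives $T^{1/4}\|w(T)\|_{H^2}^2\le\iota$. By Lemma~\ref{l:late} the solution is global, and for $t\ge T$
\[
\|(q,\Pi)(t)\|_\infty\le C\|w(t)\|_\infty\le C_bT^{1/8}\|w(T)\|_{H^2}\,t^{-1/20}.
\]
On $[0,T]$, Lemma~\ref{l:fin} gives $\|\sq\|_{H^2}\le C_bK_T\|q_0\|_{H^2}$ and $\|\varrho\|_\infty\le C$. Since $\phi=\rho_b(e^\varrho-1)$ and $\Pi=\rho\zeta+\theta_b\phi$, we obtain \eqref{r3} for all $t\ge0$. Adding \eqref{r1} gives \eqref{rt}.

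Uniqueness and the continuity of $\phi_t$ are contained in Lemma~\ref{l:local}. Condition \eqref{far} holds because functions in $H^2(\R^3)$ vanish at infinity.
\end{proof}

\appendix
\section{Local strong solutions}\label{s:loc}

In this appendix a finite time interval is fixed, and constants may depend on it and on the background. Only Lemma~\ref{l:bg} is used. In particular, $k_b=1+\|(u_b',\theta_b')\|_{H^2(\R)}^2$ is integrable in time.

For $\sq=(\varrho,\psi,\zeta)$, the system consists of \eqref{rho} and
\begin{equation}\label{locsys}
\psi_t-\rho^{-1}\cL\psi=G_\psi,\qquad\zeta_t-\gamma\vk\rho^{-1}\Delta\zeta=G_\zeta,
\end{equation}
where $\rho=\rho_be^\varrho$ and
\begin{align*}
G_\psi&=-u\cdot\nabla\psi-\theta\nabla\varrho-\nabla\zeta+\bigl(\nu\varphi u_b''-\psi_1u_b'-\zeta(\log\rho_b)'\bigr)e_1,\\
G_\zeta&=-u\cdot\nabla\zeta-\psi_1\theta_b'-(\gamma-1)(\theta\Div\psi+\zeta u_b')+\varphi H_b+\Psi_*/\rho.
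\end{align*}
The temperature enters these equations linearly, so the estimates below need no pointwise bounds on it. Put
\[
\cX^2=\|(\varrho,\psi)\|_{H^2}^2+\|\zeta\|_{H^1}^2,\qquad\cX_+^2=\cX^2+\|\nabla^3\psi\|^2+\|\nabla^2\zeta\|^2,\qquad n=\|(\varrho,\psi)\|_{W^{1,4}}+\|\zeta\|.
\]

\paragraph{Energy estimates.}
Suppose that $n(1+\cX)^3\le M$, and let constants depend on $M$. Then $\rho^{\pm1}$ and $u$ are bounded. Interpolation gives
\begin{gather*}
\|(\zeta,\nabla\psi)\|_\infty+\|(\nabla\zeta,\nabla^2\psi)\|_4\le C\cX^{1/4}\cX_+^{3/4},\\
\|\zeta\|_\infty\cX\le Cn^{1/4}\cX_+^{3/4}\cX\le C\cX^{1/4}\cX_+^{3/4},\qquad
\|\nabla\psi\|_\infty\cX^2\le Cn^{2/5}\cX_+^{3/5}\cX^2\le C\cX\cX_+.
\end{gather*}
We use the second line for $\zeta\nabla^2(\varrho,\psi)$. In the other products, the factors $\nabla(\varrho,\psi)$ are placed in $L^4$; for example, $\||\nabla\varrho||\nabla\psi|^2\|\le n^2\|\nabla\psi\|_\infty$. The background terms are bounded by $\|bf\|_{H^1}\le C\|b\|_{H^1(\R)}\|f\|_{H^1}$, which follows from \eqref{tr}. This gives $\|G_\zeta\|\le Ck_b^{1/2}\cX$ and
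\begin{equation}\label{G}
\|(G_\psi,G_\zeta)\|_{H^1}+\||\nabla\rho||\nabla^2\psi|\|\le C\bigl(k_b^{1/2}\cX+\|\nabla^2\zeta\|+\cX^{1/4}\cX_+^{3/4}\bigr).
\end{equation}
Similarly, $\||\nabla\rho|\Delta\zeta\|\le C\|\Delta\zeta\|+C\|\Delta\zeta\|^{1/4}\|\nabla^3\zeta\|^{3/4}$. The $H^2$ estimate for \eqref{rho} is
\[
\ddt\|\varrho\|_{H^2}^2\le C\|\nabla u\|_\infty\cX^2+C\cX\bigl(\cX_++k_b^{1/2}\cX+n\|\nabla^2\psi\|_4\bigr)\le C\cX\cX_++Ck_b\cX^2.
\]
Test \eqref{locsys} with $\zeta-\Delta\zeta$, $\psi+\cL^2\psi$ and $\Delta^2\zeta$. By Young's inequality, with one constant $c>0$,
\begin{align}
\ddt\|\zeta\|_{H^1}^2+c\|\nabla^2\zeta\|^2&\le Ck_b\cX^2,\label{A1}\\
\ddt\bigl(\|\varrho\|_{H^2}^2+\|\psi\|^2+\|\cL\psi\|^2\bigr)+2c\|\nabla^3\psi\|^2&\le C(k_b\cX^2+\|\nabla^2\zeta\|^2),\label{A2}\\
\ddt\|\Delta\zeta\|^2+c\|\nabla^3\zeta\|^2&\le C(k_b\cX^2+\|\nabla^2\zeta\|^2)+c\|\nabla^3\psi\|^2.\label{A3}
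\end{align}

\paragraph{Differences.}
Let $\sq,\tilde\sq$ be two solutions with $\cX,\tilde\cX\le K$, and let $\bar\sq=(\bar\varrho,\bar\psi,\bar\zeta)=\sq-\tilde\sq$. Subtract the equations, keep $\rho^{-1}$ in front of $\cL\bar\psi$ and $\Delta\bar\zeta$, and test with $\bar\sq$. Integrate by parts in the diffusion terms, in $u\cdot\nabla\bar\varrho$ and in $\theta\nabla\bar\varrho$.

The diffusion commutators are bounded by $C(1+\|\nabla\varrho\|_4)\|(\bar\psi,\bar\zeta)\|_{L^2\cap L^4}\|\nabla(\bar\psi,\bar\zeta)\|$ and are absorbed after interpolation. Every other term is bounded by a multiple of
\begin{gather*}
(1+|\theta|+|\nabla u|+|\nabla\tilde u|)\,|\bar\sq|\,\bigl(|\bar\sq|+|\nabla(\bar\psi,\bar\zeta)|\bigr)\\
\text{or}\quad\bigl(|\nabla(\tilde\rho,\theta,\tilde\theta)|+|\nabla^2(\tilde u,\tilde\theta)|+|\nabla\tilde u|^2\bigr)\,|\bar\sq|\,|(\bar\psi,\bar\zeta)|.
\end{gather*}
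We place the first coefficient in $L^\infty$ and the second in $L^3+L^\infty$. Hence
\begin{equation}\label{diff}
\ddt\|\bar\sq\|^2\le C_K\bigl(k_b+\cX_+^2+\tilde\cX_+^2+\|\nabla^3\tilde\zeta\|^2\bigr)\|\bar\sq\|^2.
\end{equation}

\begin{lemma}\label{l:local}
Every datum with $\sq\in H^2$ and $\inf\theta>0$ generates a unique local strong solution. The solution continues as long as $\|\sq\|_{H^2}$ stays bounded, and it satisfies $\phi_t\in C_tH^1$.
\end{lemma}

\begin{proof}
Project \eqref{rho} and \eqref{locsys} onto frequencies of modulus at most $j$. This gives an ordinary differential equation whose solutions $\sq_j$ satisfy \eqref{A1}--\eqref{A3}, since the projection commutes with the tests.

Let $\mathsf E$ be the sum of the three differentiated quantities. It is comparable to $\|\sq_j\|_{H^2}^2$, with constants depending only on $\mu,\lambda$. While $\mathsf E\le K$, we have
\[
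\dot{\mathsf E}+c_K\|\nabla^3(\psi_j,\zeta_j)\|^2\le C_Kk_b\mathsf E.
\]
So the $\sq_j$ are uniformly bounded on an interval whose length depends only on the initial $H^2$ norm and the background. By \eqref{G}, $\pa_t\sq_j$ is bounded in $L^2_tH^1$.

The Aubin--Lions lemma \cite{Simon} gives a subsequence converging locally uniformly, and the limit solves the system. The components $\psi,\zeta$ are continuous into $H^2$ by interpolation. The same holds for $\varrho$, because it is weakly continuous and its $H^2$ norm is continuous by the energy identity for the transport equation. The continuity equation then gives $\phi_t\in C_tH^1$.

Since $\Psi\ge0$, the minimum principle gives
\[
\inf\theta(t)\ge c\exp\Bigl(-(\gamma-1)\int_0^t\|\Div u\|_\infty\dd r\Bigr)>0,
\]
where $c$ depends on the datum. Uniqueness follows from \eqref{diff}. The continuation criterion follows from the uniform existence time.
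\end{proof}

\begin{lemma}\label{l:fin}
Given $T\ge1$ and $M_0$, there are $\epsilon_T>0$ and $K_T$ with the following property. If $\sq(0)\in H^2$, $\inf\theta(0)>0$, $\cX(0)\le M_0$ and $\|\sq(0)\|\le\epsilon_T$, then the solution exists on $[0,T]$, where $n\le1$ and
\[
\|\sq(t)\|\le K_T\|\sq(0)\|,\qquad\|\sq(t)\|_{H^2}\le K_T\min\bigl\{\|\sq(0)\|_{H^2},\,t^{-1/2}\bigr\}.
\]
\end{lemma}

\begin{proof}
Suppose that $n(1+\cX)^3\le1$ on $[0,t]$. Adding a large multiple of \eqref{A1} to \eqref{A2} gives
\[
\cX(t)^2+\int_0^t\cX_+^2\dd r\le C\cX(0)^2\le CM_0^2.
\]
Then \eqref{diff} with $\tilde\sq=0$ gives $\|\sq(t)\|\le K_T\|\sq(0)\|$. Since $n\le C\|\sq\|^{1/8}\cX^{7/8}$, the supposition holds initially and improves itself when $\epsilon_T$ is small.

The right side of \eqref{A3} has integral at most $C\cX(0)^2$. Integrating \eqref{A3} gives $\|\sq(t)\|_{H^2}\le K_T\|\sq(0)\|_{H^2}$, so the solution exists on $[0,T]$ by Lemma~\ref{l:local}. Multiplying \eqref{A3} by $t$ before integrating gives $t\|\Delta\zeta(t)\|^2\le CM_0^2$, which completes the proof.
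\end{proof}

\end{document}
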